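\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ub}{\overline U}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}

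\begin{document}

\title[Dean--Kawasaki equations with degenerate noise]{Dean--Kawasaki equations with degenerate noise, singular noise coefficients, and no-flux boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, uniqueness, and pathwise $L^1$-contraction for conservative stochastic PDEs of Dean--Kawasaki type with integrable initial data. For the square root, the Stratonovich noise may be generated by any sufficiently regular vector fields tangent to the boundary. It need not be stationary, nondegenerate, or related to the diffusion matrix, and solutions may vanish. For nondegenerate noise on the torus we treat coefficients more singular than the square root, including $\rho^{m/2}$ with diffusion $\rho^m$ for every $m>0$. Tangency is necessary. In particular, the no-flux problem with uniformly elliptic noise, as formulated in \cite{F25}, has no nonzero stochastic kinetic solution.
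\end{abstract}

\maketitle

\section{Introduction}

We study nonnegative solutions of
\begin{equation}\label{eq}
\mathrm d\rho=\nabla\cdot a(x)\nabla\phi(\rho)\dd t-\sum_{k}\nabla\cdot\big(\sigma(\rho)g_k(x)\big)\circ\mathrm dB^k\quad\text{in }U\times(0,T),
\end{equation}
where $U$ is the torus $\T^d$ or a smooth bounded domain with no-flux boundary conditions. The $g_k$ are vector fields and the $B^k$ are independent Brownian motions. In terms of
\begin{equation}\label{Abc}
A=\sum_kg_k\otimes g_k,\qquad b=\sum_k(\nabla\cdot g_k)g_k,\qquad c=\sum_k(\nabla\cdot g_k)^2,
\end{equation}
the It\^o form of \eqref{eq} is
\[
\mathrm d\rho=\nabla\cdot\Big(a\nabla\phi(\rho)+\tfrac12\sigma'(\rho)^2A\nabla\rho+\tfrac12(\sigma\sigma')(\rho)b\Big)\dd t-\sum_k\nabla\cdot(\sigma(\rho)g_k)\dd B^k.
\]

The main theorem of Fehrman \cite{F25} concerns the case in which $\sigma(\rho)=\sqrt\rho$, $\phi'$ is bounded above and below, $a=ss^t$ is uniformly elliptic with $s\in C^2$, and the vector fields are the columns of the matrices $f_ks$, with $\sum f_k^2$ a positive constant. Thus $A$ is a positive multiple of $a$. Nonzero solutions are required there to be positive almost everywhere, in $U$ and on $\partial U$. We remove these structural conditions, pass below the square root, and determine which noises are compatible with the boundary condition. Call the noise \emph{tangential} if $g_k\cdot\nu=0$ on $\partial U$ for every $k$, where $\nu$ is the outer normal. On the torus this is no restriction.

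\begin{thm}[cf.\ Theorem~\ref{thm_wp}]\label{main}
Let Assumptions~\ref{as_d} and \ref{as_n} hold, let the noise be tangential, and suppose that either
\begin{enumerate}[(a)]
\item $\sigma\sigma'$ is bounded on $(0,1]$, or
\item $U=\T^d$, $A$ is uniformly elliptic, and $0<C^{-1}\sigma(\eta)\le\eta\sigma'(\eta)\le C\sigma(\eta)$ on $(0,1]$.
\end{enumerate}
Then for every nonnegative, $\F_0$-measurable $\rho_0\colon\Omega\to L^1(U)$ there is a unique stochastic kinetic solution of \eqref{eq} in the sense of Definition~\ref{def}. Any two solutions satisfy, almost surely,
\[
\max_{t\in[0,T]}\|(\rho_1(t)-\rho_2(t))_+\|_{L^1(U)}\le\|(\rho_1(0)-\rho_2(0))_+\|_{L^1(U)}.
\]
\end{thm}

The matrix $a$ need only be bounded, measurable, symmetric, and uniformly elliptic. For $\phi(\rho)=\rho^m$ and $\sigma(\rho)=\rho^\alpha$, the growth conditions of Assumption~\ref{as_d} read $m>0$ and $0<\alpha\le\max\{1,\frac{m+1}2\}$. Case (a) covers $\alpha\ge\frac12$ with arbitrary tangential noise, and case (b) covers every such $\alpha$. In particular, on the torus and with noise as in \cite{F25}, the equation
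\[
\partial_t\rho=\nabla\cdot a\nabla\rho^m-\nabla\cdot(\rho^{m/2}\circ s\dd\xi)
\]
is well-posed in $L^1$ for the whole range $m\in(0,\infty)$.

The second result shows that tangency cannot be dropped.

\begin{thm}[cf.\ Theorem~\ref{thm_no}]\label{main2}
Let Assumptions~\ref{as_d} and \ref{as_n} hold on a bounded domain, with $\sigma(\rho)=\sqrt\rho$ and $\inf_{[1,\infty)}\phi'>0$. There is a stochastic kinetic solution with $\rho_0\equiv1$ if and only if the noise is tangential. If $A$ is uniformly elliptic on $\Ub$, the only stochastic kinetic solution is $\rho=0$.
\end{thm}

The last statement also holds for the solutions of \cite[Definition~2.4]{F25}, with or without the non-vanishing condition. The existence assertion of \cite[Theorem~1.1]{F25}, as formulated in the arXiv version, therefore fails for every nonzero initial datum. The difficulty lies at the boundary. Theorem~\ref{main} gives existence, uniqueness, and contraction for the same coefficients on the torus, and on a bounded domain after the noise is multiplied by any smooth, compactly supported cutoff.

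\subsection{Transversal noise and the boundary}
In the weak form of the no-flux problem, the $k$-th noise coefficient is the functional
\[
\psi\mapsto\int_U\sigma(\rho)g_k\cdot\nabla\psi=\int_{\partial U}\psi\,\sigma(\rho)\,g_k\cdot\nu-\int_U\psi\,\nabla\cdot(\sigma(\rho)g_k).
\]
It belongs to $L^2(U)$ only if the boundary integral vanishes. That integral is omitted in the integration by parts in \cite[Appendix~A]{F25}, and it prevents the use of It\^o's formula in $L^2(U)$ on which the energy estimates there rest.

The obstruction is intrinsic. A bounded function of $\rho$, integrated over a boundary layer of width $\ve$, is a semimartingale of size $O(\ve)$. If $\rho$ is locally $H^1$ up to the boundary, its drift has variation $O(\ve^{-1/2})$. By It\^o's formula its quadratic variation must then tend to zero, whereas the boundary integral contributes an amount independent of $\ve$.

\subsection{The flux of mass through the vacuum}
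Kinetic solutions satisfy the equation only away from $\{\rho=0\}$. To compare two of them one cuts off the values below a level $\beta$, and must show that $\ou=\rho_1\vee\rho_2$ gains no mass through this level as $\beta\to0$. For the square root the gain tends to
\[
-\frac14\int_0^t\int_U\one_{\{\ou>0\}}\nabla\cdot b.
\]
This vanishes if $\nabla\cdot b=0$, as assumed in \cite{FG24}, or if $\ou>0$ almost everywhere and $b\cdot\nu=0$. Neither holds in general. We instead weight the $L^1$-distance by $1+\vt h(x)$, where $\vt$ is of order $|\log\beta|^{-1}$ and $h$ approximately solves $\nabla\cdot A\nabla h=\nabla\cdot b$. The logarithmic singularity of the It\^o correction turns this small weight into a term of order one, which cancels the gain. Such an $h$ exists however degenerate $A$ is (Lemma~\ref{lem_corr}).

For $\sigma(\rho)=\rho^\alpha$ with $\alpha<\frac12$, the gain is bounded by $\beta^{2\alpha-1}|\{\ou<2\beta\}|$. When the noise is nondegenerate we control it by proving that $\rho^{2\alpha-1}$ is integrable for every nonzero solution (Proposition~\ref{prop_neg}).

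\subsection{Comparison to \cite{F25} and \cite{FG24}}
Fehrman and Gess \cite{FG24} treat $a=I$ on the torus, with vector fields $f_ke_j$. They require $\sigma^2(\eta)\le C\eta$ near zero, which for $\sigma=\rho^{m/2}$ means $m\ge1$. They also require either $\nabla\cdot b=0$ or $(\sigma\sigma')(0)=0$ and, for $L^1$ data, at most linear growth of $\sigma^2$. Theorem~\ref{main} relaxes all three conditions. On the other hand, \cite{FG24} includes drift and non-conservative terms, which we omit, and needs somewhat less smoothness of $\sigma$ and of the noise. Extensions to degenerate $\phi$ are indicated in \cite{F25}, under the assumptions of \cite{FG24} on general $\sigma$.

The notion of solution and the local comparison argument of Proposition~\ref{prop_kato} come from \cite{FG24}. The idea that the It\^o correction makes $\log\rho$ integrable, and that this can be seen by testing with the solution of an elliptic equation, is due to \cite{F25}. Proposition~\ref{prop_neg} develops that idea.

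Two questions are left open. We do not treat $\alpha<\frac12$ with degenerate noise, and hence not on bounded domains. We also do not construct a weaker theory for transversal noise, which by Theorem~\ref{main2} would have to give up regularity at the boundary.

\subsection{Comments on the literature}
The equation goes back to Dean \cite{D96} and Kawasaki \cite{K94}. The kinetic formulation is due to Lions, Perthame, and Tadmor \cite{LPT}; see Chen and Perthame \cite{CP} for parabolic equations and Debussche and Vovelle \cite{DV} for stochastic ones. Smoother noise coefficients were treated in \cite{FG19,DG20}. The theory of \cite{FG24} has been extended to the whole space \cite{FG26}, Dirichlet conditions \cite{Pop,PW}, singular interactions \cite{WWZ}, and obstacle problems \cite{LZ}. To our knowledge, none of these works goes below the square root or treats the square root with arbitrary degenerate noise.

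Weighted $L^1$-estimates for the Dean--Kawasaki equation are used by Popat and Wu \cite{PW} to prove ergodicity. Our small weight is a perturbed test function in the sense of Evans \cite{Ev}. Lemma~\ref{lem_corr} rests on a second-order version of the DiPerna--Lions commutator estimate \cite{DL}, of a kind familiar from stochastic transport \cite{PS}. We deduce contraction from comparison as in Crandall and Tartar \cite{CT}. Boundary singularities caused by transversal transport noise are known for linear equations; see Krylov \cite{Kr94} and Burdzy and Nualart \cite{BN}.

\section{Stochastic kinetic solutions of \eqref{eq}}

Sections~\ref{s_set} and \ref{s_def} contain the assumptions, the definition, and the basic estimates. We compare solutions in Section~\ref{s_comp}, prove Theorem~\ref{main} in Section~\ref{s_ex}, and prove Theorem~\ref{main2} in Section~\ref{s_no}.

\subsection{The coefficients and the noise}\label{s_set}

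\begin{assumption}\label{as_d}
Let $T<\infty$, and let $U$ be $\T^d$ or a smooth bounded domain in $\R^d$. The matrix $a\in L^\infty(U;\R^{d\times d})$ is symmetric, and $a\ge\lambda I$ for some $\lambda>0$. The functions $\phi,\sigma\in C([0,\infty))$ satisfy $\phi\in C^{1,1/2}_{\rm loc}((0,\infty))$, $\phi'>0$, $\sigma\in C^2((0,\infty))$, and $\sigma(0)=0$. For some $\gamma,C>0$,
\[
\phi'(\eta)\le C\eta^{\gamma-1}\ \text{ on }(0,1],\qquad|\sigma(\eta)|\le C\Big(\eta+\int_1^\eta\sqrt{\phi'}\Big)\ \text{ on }[1,\infty).
\]
\end{assumption}

\begin{assumption}\label{as_n}
The $B^k$, $k\in\N$, are independent real Brownian motions with respect to a complete, right-continuous filtration $(\F_t)$ on $(\Omega,\F,\P)$. The $g_k$ are $C^1$ vector fields on an open neighborhood $V$ of $\Ub$, with $V=U$ on the torus. The sum $\sum_k(|g_k|^2+|\nabla\cdot g_k|^2)$ is bounded, $A\in C^2(V)$, and $b\in C^1(V)$.
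\end{assumption}

Both assumptions are in force from now on, and (a), (b) refer to the alternatives in Theorem~\ref{main}. We write $L=\nabla\cdot A\nabla$, $|p|_a^2=ap\cdot p$, $\rho_t=\rho(\cdot,t)$, and $\|\cdot\|_p$ for the norm of $L^p(U)$. The letter $\tau$ always denotes a stopping time with values in $[0,T]$.

\subsection{Stochastic kinetic solutions}\label{s_def}
Let $\mathcal C$ be the set of smooth functions $\vp$ on $[0,\infty)$ with $\vp(0)=0$ and $\vp'\in C_c^\infty((0,\infty))$, and put $S_\vp(r)=\int_0^r\vp$. For a nonnegative function $u$ whose truncations $(u\wedge K)\vee K^{-1}$ belong to $H^1(U)$, define on $\{u>0\}$
\begin{gather*}
F(u)=a\nabla\phi(u)+\tfrac12\sigma'(u)^2A\nabla u+\tfrac12(\sigma\sigma')(u)b,\qquad G_k(u)=\sigma'(u)g_k\cdot\nabla u+\sigma(u)\nabla\cdot g_k,\\
\Gamma(u)=\tfrac12(\sigma\sigma')(u)\,b\cdot\nabla u+\tfrac12c\,\sigma(u)^2.
\end{gather*}
With $G=(G_k)_k\in\ell^2$, expanding the square gives
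\begin{equation}\label{strat}
\tfrac12|G(u)|^2-F(u)\cdot\nabla u=\Gamma(u)-\phi'(u)|\nabla u|_a^2.
\end{equation}
Set
\[
\D_{\vp,\psi}(u)=\int_U\big(-\vp(u)F(u)\cdot\nabla\psi+\psi\vp'(u)\Gamma(u)\big),\qquad\cN^k_{\vp,\psi}(u)=\int_U\sigma(u)g_k\cdot\nabla(\psi\vp(u)).
\]
A \emph{kinetic measure} is a random nonnegative Radon measure $q$ on $\Ub\times(0,\infty)\times[0,T]$ such that $t\mapsto\int_{[0,t]}f\dd q$ is predictable for every $f\in C_c(\Ub\times(0,\infty))$. Here $\int_{[0,t]}$ denotes the integral over $\Ub\times(0,\infty)\times[0,t]$.

\begin{definition}\label{def}
A \emph{stochastic kinetic solution} of \eqref{eq} is a nonnegative adapted process $\rho$ with continuous paths in $L^1(U)$ for which there is a kinetic measure $q$ such that the following hold almost surely.
\begin{enumerate}[(i)]
\item \emph{Conservation of mass}: $\|\rho_t\|_1=\|\rho_0\|_1$ for all $t$.
\item \emph{Local regularity}: $(\rho\wedge K)\vee K^{-1}\in L^2(0,T;H^1(U))$ for all $K\ge1$.
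\item \emph{Dissipation}: $q\ge q^0:=\delta_{\rho(x,t)}(\mathrm d\eta)\,\phi'(\rho)|\nabla\rho|_a^2\dd x\dd t$.
\item \emph{The equation}: for $\vp\in C_c^\infty((0,\infty))$, $\psi\in C^\infty(\Ub)$, and all $t$,
\begin{equation}\label{kin}
\int_US_\vp(\rho)\psi\,\Big|_0^t+\int_{[0,t]}\psi\vp'\dd q=\int_0^t\D_{\vp,\psi}(\rho)\dd s+\sum_k\int_0^t\cN^k_{\vp,\psi}(\rho)\dd B^k.
\end{equation}
\item \emph{No influx from infinity}: \eqref{kin} also holds for $\vp\in\mathcal C$ and $\psi=1$.
\end{enumerate}
\end{definition}

Equation \eqref{kin} is the kinetic equation of \cite[Definition~2.4]{F25} for the test function $\psi(x)\vp(\eta)$. By density it extends to all test functions in $C_c^\infty(\Ub\times(0,\infty))$. We impose no non-vanishing condition, and we allow $q$ to charge $\partial U$. In place of (v), \cite{F25} requires
\begin{equation}\label{inf}
\liminf_{M\to\infty}q(\Ub\times[M,M+1]\times[0,T])=0\quad\text{almost surely}.
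\end{equation}
For the square root the two conditions agree, by Lemma~\ref{lem_inf} and Theorem~\ref{thm_no}.

Let $I_n=(1/n,n)$. A \emph{solution on $I_n$} is defined in the same way, except that $q$ and (iii) are restricted to $\eta\in I_n$ and that $\vp'$ is supported in $I_n$. Every solution is a solution on every $I_n$. We say that $\rho$ has \emph{mean at most $R$} if $\|\rho_0\|_1\le R|U|$ almost surely. Multiplying a solution by the indicator of an $\F_0$-event gives a solution, so it is enough to consider solutions of bounded mean.

Fix a nondecreasing $\vp_1\in\mathcal C$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let $\vp_r=\vp_1(\cdot/r)$. We will cut off at levels $\beta\le\frac12$ and $M\ge1$, and always take $n$ so large that $[\beta/4,4M]\subset I_n$. Constants may depend on the coefficients, $T$, $R$, and their subscripts, but not on $\beta$, $n$, $\tau$, or the solutions.

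The traces of the truncations in (ii) determine a function $\rho^\partial\colon\partial U\times[0,T]\to[0,\infty]$. The estimates of this subsection use only the condition
\begin{equation}\label{B}
\one_{\{\rho^\partial>0\}}\,g_k\cdot\nu=0\quad\text{a.e.\ on }\Omega\times\partial U\times[0,T],\text{ for every }k,
\end{equation}
which is trivial for tangential noise. Under \eqref{B}, no boundary terms appear when a function of $\rho$ vanishing near zero is integrated by parts against $g_k$, $b$, or $A$. Thus, with $W_\vp(r)=\int_0^r\vp'\sigma\sigma'$ and $\Xi_\vp(r)=\int_0^r\vp'\sigma$,
\begin{align}
\D_{\vp,1}(\rho)&=\frac12\int_U\big(c\,(\vp'\sigma^2)(\rho)-W_\vp(\rho)\nabla\cdot b\big),\label{D1}\\
\cN^k_{\vp,\psi}(\rho)&=\int_U\big((\vp\sigma)(\rho)g_k\cdot\nabla\psi-\Xi_\vp(\rho)\nabla\cdot(\psi g_k)\big).\label{N1}
\end{align}
For tangential noise these identities hold for every $u$ in place of $\rho$. Write $S_r$, $W_r$, $\D_r$ for $S_{\vp_r}$, $W_{\vp_r}$, $\D_{\vp_r,1}$. Since $2W_r(u)=(\vp_r'\sigma^2)(u)-\int_0^u\vp_r''\sigma^2$,
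\begin{equation}\label{Wb}
|W_r(u)|+(\vp_r'\sigma^2)(u)\le\frac Cr\,\one_{\{u>r\}}\sup_{[r,\,u\wedge2r]}\sigma^2.
\end{equation}

\begin{lem}\label{lem_basic}
Let $\rho$ be a solution on $I_n$ of mean at most $R$ that satisfies \eqref{B}.
\begin{enumerate}[(i)]
\item If $\vp\in\mathcal C$ is nondecreasing and $\vp'$ is supported in $I_n$, then $\E(\int_{[0,T]}\vp'\dd q)^2\le C_\vp$. The measure $q$ has no atoms in time, and the stochastic integrals in \eqref{kin} are martingales.
\item The quantities $Q_r=\E\int_{[0,\tau]}\vp_r'\dd q$ satisfy
\begin{equation}\label{Q}
Q_r=\E\int_0^\tau\D_r(\rho)-\E\int_US_r(\rho)\Big|_0^\tau,\qquad\Big|\int_US_r(\rho)\Big|_0^\tau\Big|\le2r|U|,
\end{equation}
and
\begin{equation}\label{flux}
\E\int_0^\tau\!\!\int_U\one_{\{\beta\le\rho\le1\}}|\nabla\phi(\rho)|^2\le C\sup_{\beta/2\le r\le1}Q_r.
\end{equation}
\item Assume \textup{(a)}. Then $Q_r\le C$ for $\beta/2\le r\le1$. If $\vp=\vp_\beta-\vp_M$, $Z(r)=\int_0^r\vp\,\sigma'^2$, and $h\in C^\infty(\Ub)$, then
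\begin{equation}\label{DZ}
\E\int_0^T\Big|\D_{\vp,h}(\rho)-\frac12\int_UZ(\rho)Lh\Big|\le C_{M,h}.
\end{equation}
For tangential noise, \eqref{DZ} also holds for the maximum of two such solutions.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\psi=1$ in \eqref{kin}. The first term is bounded by conservation of mass, and the integrands on the right are bounded by \eqref{D1} and \eqref{N1}. All of these terms are continuous in time. This proves (i). Taking expectations gives \eqref{Q}, because $0\le u-S_r(u)\le2r$.

By scaling, $\int_{\beta/2}^1\vp_r'(\eta)r^{\gamma-1}\dd r$ is a fixed positive multiple of $\eta^{\gamma-1}$ for $\eta\in[\beta,1]$. Since $q\ge q^0$ and $\phi'(\eta)\le C\eta^{\gamma-1}$, the left side of \eqref{flux} is at most $C\int_{\beta/2}^1r^{\gamma-1}Q_r\dd r$. This proves (ii).

Under (a) we have $\sigma^2(\eta)\le C\eta$ on $[0,2]$, so \eqref{Wb} and \eqref{Q} bound $Q_r$. The functions $\vp\sigma\sigma'$, $\vp'\sigma^2$, and $W_\vp$ are bounded uniformly in $\beta$. Integration by parts therefore bounds the integrand in \eqref{DZ} by $C_{M,h}(1+\int_U\vp(\rho)|\nabla\phi(\rho)|)$, and we conclude by \eqref{flux} and (i). For a maximum, $\vp(u)|\nabla\phi(u)|$ is at most the sum of the same expressions for the two solutions.
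\end{proof}

\begin{lem}\label{lem_inf}
Let $\sigma(\eta)=\sqrt\eta$, and suppose that $\rho$ satisfies Definition~\ref{def}\textup{(i)--(iv)} and \eqref{B}. Then \textup{(v)} is equivalent to \eqref{inf}.
\end{lem}

\begin{proof}
We may assume bounded mean. Fix $\zeta\in\mathcal C$, extended by zero, and let $\zeta_j=\zeta(\cdot-j)$ for $j\in\frac12\N$. By \eqref{D1} and \eqref{N1},
\[
\int_U|S_{\zeta_j}(\rho)|+|\D_{\zeta_j,1}(\rho)|\le C\int_U\rho\one_{\{\rho>j\}},\qquad\sum_k|\cN^k_{\zeta_j,1}(\rho)|^2\le Cj|\{\rho>j\}|^2\le\frac Cj.
\]
The first bound tends to zero uniformly in $t$, since paths are compact in $L^1$. By the second, the suprema of the stochastic integrals have summable fourth moments. Hence every term of \eqref{kin} for $(\zeta_j,1)$, except the one involving $q$, tends to zero almost surely and uniformly in $t$.

If (v) holds, choose $\zeta$ nondecreasing with $\zeta'\ge1$ on $[1,2]$ to get \eqref{inf}. Conversely, let $\zeta$ increase from $0$ to $1$ on $[1,\frac32]$. Apply (iv) to $\vp-\vp(\infty)\zeta_j$, and let $j\to\infty$ along a random sequence, provided by \eqref{inf}, on which $\int\zeta_j'\dd q\to0$.
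\end{proof}

\subsection{Comparison of stochastic kinetic solutions}\label{s_comp}
In this subsection and the next, the noise is tangential. Let $\rho_1,\rho_2$ be solutions on $I_n$ of mean at most $R$, with kinetic measures $q_1,q_2$, and put $\ou=\rho_1\vee\rho_2$ and $\uu=\rho_1\wedge\rho_2$.

\begin{prop}\label{prop_kato}
For nonnegative $\vp\in C_c^\infty(I_n)$ and $\psi\in C^\infty(\Ub)$,
\begin{multline}\label{kato}
\E\int_U\psi\,(S_\vp(\rho_1)-S_\vp(\rho_2))_+\Big|_0^\tau\le\E\int_0^\tau\big(\D_{\vp,\psi}(\ou)-\D_{\vp,\psi}(\rho_2)\big)\\
+\E\int_{[0,\tau]}\psi\,(\vp')_-\dd q_1+\E\int_{[0,\tau]}\psi\,(\vp')_+\dd q_2.
\end{multline}
\end{prop}

\begin{proof}
Let $j_\delta$ be a standard even mollifier on $\R$, let $\chi_\delta(r)=\int_{-\infty}^rj_\delta$, and define
\[
H(r_1,r_2)=\int\vp(\eta)\chi_\delta(r_1-\eta)\big(1-\chi_\delta(r_2-\eta)\big)\dd\eta.
\]
Let $\tilde H$ be the same function with $\vp'$ in place of $\vp$. Subscripts on $H$ and $\tilde H$ denote partial derivatives, evaluated at $(\rho_1,\rho_2)$. Write $F^i=F(\rho_i)$, $G^i=G(\rho_i)$, $p_i=\nabla\rho_i$, and $\pi_i=q_i-q_i^0\ge0$. Appendix~\ref{app_ito} shows that, for small $\delta$,
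\begin{multline}\label{chain}
\E\int_U\psi H\Big|_0^\tau\le\E\int_0^\tau\!\!\int_U\Big(-\sum_iF^i\cdot\nabla(\psi H_i)+\frac\psi2\sum_{i,l}H_{il}\,G^i\cdot G^l\Big)\\
+\E\int_{[0,\tau]}\psi\,j_\delta*(\vp')_-\dd\pi_1+\E\int_{[0,\tau]}\psi\,j_\delta*(\vp')_+\dd\pi_2.
\end{multline}
Put $\Lambda=\int\vp(\eta)j_\delta(\rho_1-\eta)j_\delta(\rho_2-\eta)\dd\eta\ge0$. Then $H_{12}=-\Lambda$. Since $H_1+H_2=\tilde H$, also $H_{ii}=\Lambda+\tilde H_i$. By \eqref{strat}, the first integrand on the right of \eqref{chain} equals
\begin{equation}\label{split}
\sum_i\Big(-H_iF^i\cdot\nabla\psi+\psi\tilde H_i\big(\Gamma(\rho_i)-\phi'(\rho_i)|p_i|_a^2\big)\Big)+\psi\Lambda X,
\end{equation}
where $X=\frac12|G^1-G^2|^2-(F^1-F^2)\cdot(p_1-p_2)$. Writing $\phi_i'=\phi'(\rho_i)$, and similarly for $\sigma$,
\begin{align*}
X={}&-\big|\sqrt{\phi_1'}p_1-\sqrt{\phi_2'}p_2\big|_a^2+\big(\sqrt{\phi_1'}-\sqrt{\phi_2'}\big)^2ap_1\cdot p_2+\tfrac12(\sigma_1'-\sigma_2')^2Ap_1\cdot p_2\\
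&+(\sigma_1-\sigma_2)\,b\cdot(\sigma_1'p_1-\sigma_2'p_2)-\tfrac12(\sigma_1\sigma_1'-\sigma_2\sigma_2')\,b\cdot(p_1-p_2)+\tfrac12c(\sigma_1-\sigma_2)^2.
\end{align*}
Where $\Lambda\ne0$, both $\rho_i$ lie in a fixed compact subset of $I_n$ and $|\rho_1-\rho_2|\le2\delta$. On this set, the local regularity of $\phi$ and $\sigma$ and the bound $\Lambda\le C/\delta$ give
\[
\Lambda X\le C\one_{\{0<|\rho_1-\rho_2|\le2\delta\}}(1+|p_1|^2+|p_2|^2).
\]
By Lemma~\ref{lem_basic}(i) and dominated convergence, the contribution of this term has nonpositive limit superior as $\delta\to0$.

Next, $H\to(S_\vp(\rho_1)-S_\vp(\rho_2))_+$. The functions $H_1$ and $-H_2$ converge boundedly to $\vp(\rho_1)$ and $\vp(\rho_2)$, each multiplied by $\one_{\{\rho_1>\rho_2\}}+\frac12\one_{\{\rho_1=\rho_2\}}$. The same holds for $\tilde H$ with $\vp'$. On $\{\rho_1=\rho_2\}$ we have $p_1=p_2$ almost everywhere, so the two summands in \eqref{split} cancel in the limit. On $\{\rho_1>\rho_2\}$, the terms containing $F$ and $\Gamma$ produce $\D_{\vp,\psi}(\ou)-\D_{\vp,\psi}(\rho_2)$. The remaining terms contribute at most $\int\psi(\vp')_-\dd q_1^0+\int\psi(\vp')_+\dd q_2^0$. Adding the terms with $\pi_i$ gives \eqref{kato}.
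\end{proof}

We now eliminate the kinetic measures. Define
\[
\cT_M=\E\int_0^\tau\D_M(\uu)+\E\int_U\big((\rho_{1,\tau}-M)_++(\rho_{1,0}-M)_+\big).
\]

\begin{cor}\label{cor_master}
Let $\vp=\vp_\beta-\vp_M$, $h\in C^\infty(\Ub)$, and $\vt\in\R$ with $|\vt|\|h\|_\infty\le1$. Then
\begin{equation}\label{master}
\E\int_U(\rho_1-\rho_2)_+\Big|_0^\tau\le\E\int_0^\tau\big(\D_\beta(\ou)+\vt\D_{\vp,h}(\ou)\big)+\cT_M+C\beta+C_{M,h}|\vt|.
\end{equation}
\end{cor}

\begin{proof}
Apply \eqref{kato} with $\psi=1+\vt h$. Since
\[
0\le(r_1-r_2)_+-(S_\vp(r_1)-S_\vp(r_2))_+\le2\beta+(r_1-M)_+,
\]
the left side of \eqref{master} exceeds that of \eqref{kato} by at most $\E\int_U(\rho_{1,\tau}-M)_++C\beta+C_h|\vt|$.

The right side of \eqref{kato} is a linear functional $\mathcal K(\psi)$, and $(\vp')_+=\vp_\beta'$, $(\vp')_-=\vp_M'$. Use \eqref{Q} for $\rho_2$ at level $\beta$ and for $\rho_1$ at level $M$. Together with $\D_M(\ou)+\D_M(\uu)=\D_M(\rho_1)+\D_M(\rho_2)$, this gives
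\[
\mathcal K(1)\le\E\int_0^\tau\big(\D_\beta(\ou)+\D_M(\uu)\big)+2\beta|U|+\E\int_U(\rho_{1,0}-M)_+.
\]
Equation \eqref{kin} for $\rho_2$, tested with $(\vp,h)$, gives
\[
\mathcal K(h)=\E\int_0^\tau\D_{\vp,h}(\ou)-\E\int_UhS_\vp(\rho_2)\Big|_0^\tau+\E\int_{[0,\tau]}h\vp_M'\dd(q_1+q_2).
\]
The last two terms are bounded in absolute value by $C_{M,h}$.
\end{proof}

In \eqref{master}, the error at zero involves only the larger solution and the error at infinity only the smaller. It will therefore suffice that one of the two solutions is well behaved. The next lemma, proved in Appendix~\ref{app_comm}, supplies the weight $h$.

\begin{lem}\label{lem_corr}
Suppose that $v\in L^\infty(U)$ and $\int_UvLh=0$ for all $h\in C^\infty(\Ub)$. Extend $v$ by zero. Then $g_k\cdot\nabla v=0$ in $V$ in the sense of distributions for every $k$, and $\int_Uv\,\nabla\cdot b=0$. Consequently, $\nabla\cdot b$ lies in the $L^1(U)$-closure of $\{Lh:h\in C^\infty(\Ub)\}$.
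\end{lem}

\begin{prop}\label{prop_a}
Assume \textup{(a)}. For every $\delta>0$ and $M\ge1$ there is $n_0=n_0(\delta,M,R)$ such that, for $n\ge n_0$,
\begin{equation}\label{goal}
\E\int_U(\rho_1-\rho_2)_+\Big|_0^\tau\le\cT_M+\delta.
\end{equation}
\end{prop}

\begin{proof}
If $\int_0^1\sigma'^2<\infty$, then $\sigma^2(\eta)\le\eta\int_0^\eta\sigma'^2=o(\eta)$. By \eqref{Wb}, $\sup_u|\D_\beta(u)|\to0$, and it suffices to take $\vt=0$ and $\beta$ small in \eqref{master}.

Suppose that $\int_0^1\sigma'^2=\infty$. Choose $h$ with $\|Lh-\nabla\cdot b\|_1\le\delta$. With $Z$ as in Lemma~\ref{lem_basic}(iii), let
\[
\vt=\vt_\beta=\frac{W_\beta(\infty)}{Z(\infty)},\qquad e_\beta=\vp_\beta'\sigma^2+|\vt_\beta Z-W_\beta|.
\]
The functions $W_\beta$, $\vt_\beta Z$, and $e_\beta$ are bounded uniformly in $\beta$ and $M$, and $\vt_\beta\to0$ as $\beta\to0$. By \eqref{D1},
\[
\D_\beta(u)+\frac{\vt}2\int_UZ(u)Lh\le C\int_Ue_\beta(u)+C\delta.
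\]
It follows from \eqref{DZ} and \eqref{master} that, for all $\beta$ below a threshold depending on $\delta$, $M$, and $R$,
\begin{equation}\label{avg}
\E\int_U(\rho_1-\rho_2)_+\Big|_0^\tau\le\cT_M+C\delta+C\,\E\int_0^T\!\!\int_Ue_\beta(\ou).
\end{equation}
The function $e_\beta$ vanishes on $[0,\beta]$. For fixed $r>0$ and $2\beta<r$, it is at most $|\vt_\beta|\int_r^\infty\vp\,\sigma'^2$ on $[r,\infty)$, which tends to zero with $\beta$. Given $N$, we can therefore choose $\beta_1>\dots>\beta_N$ below the threshold so that $e_{\beta_{j+1}}\le1/N$ on $[\beta_j,\infty)$. At any point, all but at most one of the $e_{\beta_j}$ are then bounded by $1/N$, so $\sum_je_{\beta_j}\le C$. Averaging \eqref{avg} over the $\beta_j$ bounds its last term by $C/N$. Take $N\ge1/\delta$ and rename $\delta$.
\end{proof}

In case (b) we use a negative moment estimate instead.

\begin{prop}\label{prop_neg}
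Assume \textup{(b)}. Let $\kappa\le\frac14$ and $\beta\le\kappa/8$, and put $\vp=\vp_\beta-\vp_\kappa$ and $Y(r)=\int_r^\infty\vp\,\sigma'^2$. Let $\rho$ be a solution on $I_n$ of mean at most $R$ such that $|\{\rho_t\ge4\kappa\}|\ge\kappa$ for $t<\tau$. Then
\begin{equation}\label{neg}
\mathcal Y:=\E\int_0^\tau\!\!\int_UY(\rho)\le C_\kappa.
\end{equation}
In particular, every stochastic kinetic solution satisfies $\int_0^T\int_U\int_{\rho\wedge1}^1\sigma'^2<\infty$ almost surely on $\{\rho_0\ne0\}$.
\end{prop}

For $\sigma=\rho^\alpha$, the last statement is the integrability of $\log\rho$ if $\alpha=\frac12$ and of $\rho^{2\alpha-1}$ if $\alpha<\frac12$.

\begin{proof}
All constants in this proof may depend on $\kappa$. By (b), $\sigma$ is increasing and doubling on $(0,1]$, so $\int_{4r}^{8r}\sigma'^2\ge C^{-1}\sigma(r)^2/r$ for $r\le\frac18$. Therefore
\begin{equation}\label{Yb}
\frac{\sigma(r)^2}r\one_{\{u<2r\}}\le C(1+Y(u))\qquad\text{for }\beta/2\le r\le1.
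\end{equation}
Since $\int_U\nabla\cdot b=0$, we may subtract the constant $W_r(\infty)$ from $W_r$ in \eqref{D1}. This gives
\begin{equation}\label{Db}
|\D_r(u)|\le C\frac{\sigma(r)^2}r|\{u<2r\}|\qquad\text{for }r\le1.
\end{equation}
By \eqref{Q}, \eqref{flux}, \eqref{Yb}, and \eqref{Db},
\begin{equation}\label{fluxY}
\E\int_0^\tau\!\!\int_U\vp(\rho)|\nabla\phi(\rho)|\le C(1+\mathcal Y)^{1/2}.
\end{equation}

\textbf{The test function.} Let $f=\vp_{2\kappa}$, $\cR=(\mu-L)^{-1}$, and $z=\cR f(\rho)$, where $\mu\ge1$ is chosen below. By elliptic regularity, $\cR$ maps $H^{-1}$ boundedly to $H^1$, and $L^\infty$ to $W^{2,p}$ for all $p<\infty$, hence to $C^1$. The heat kernel of $L$ at times in $[1,2]$ is bounded below by a positive constant \cite{Ar}, so $\cR v\ge C_\mu^{-1}\int_Uv$ for $v\ge0$. Thus $z\ge C_\mu^{-1}$ for $t<\tau$. Moreover, $f=0$ wherever $Y\ne0$, so
\begin{equation}\label{sub}
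\tfrac12L(z^2)=\mu z^2+A\nabla z\cdot\nabla z\qquad\text{a.e.\ on }\{Y(\rho)\ne0\}.
\end{equation}

\textbf{It\^o's formula.} We claim that
\begin{equation}\label{claim}
-\E\int_0^\tau\D_{\vp,z^2}(\rho)\le C_\mu.
\end{equation}
Replace $\cR$ temporarily by $J\cR J$, where $J$ is convolution with an even mollifier. By \eqref{kin}, $S_\vp(\rho)$ and $f(\rho)=S_{f'}(\rho)$ are continuous semimartingales in $H^{-s}(\T^d)$ for large $s$. The quantity $\int_US_\vp(\rho)z^2$ is now a continuous cubic polynomial in these two processes. With $w=2\cR(S_\vp(\rho)z)$ and $\zeta_k=\cR(f'(\rho)G_k(\rho))$, It\^o's formula gives
\begin{align*}
\E\int_US_\vp(\rho)z^2\Big|_0^\tau={}&\E\int_0^\tau\big(\D_{\vp,z^2}(\rho)+\D_{f',w}(\rho)\big)-\E\int_{[0,\tau]}(z^2\vp'+wf'')\dd q\\
&+\E\int_0^\tau\sum_k\int_U\big(S_\vp(\rho)\zeta_k^2+2z\zeta_k\vp(\rho)G_k(\rho)\big).
\end{align*}
The left side is bounded, and $z$ and $w$ are bounded in $C^1$. Since $f'$ is supported in $[2\kappa,4\kappa]$ and $-\vp'\le\vp_\kappa'$, Lemma~\ref{lem_basic}(i) bounds $\E\int\D_{f',w}$ and the term involving $q$ from above. Finally, with $P(r)=\int_0^r\vp\sigma'$,
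\[
\vp(\rho)G_k(\rho)=\nabla\cdot(P(\rho)g_k)+(\vp\sigma-P)(\rho)\nabla\cdot g_k.
\]
Here $0\le P,\ \vp\sigma\le\sigma(1)$, so $\sum_k\|\vp(\rho)G_k(\rho)\|_{H^{-1}}^2\le C$. In the same way $\sum_k\|\zeta_k\|_{H^1}^2\le C_\mu$, and the last line is bounded. These bounds do not depend on $\beta$ or $J$. For fixed $\beta$, the functional $\D_{\vp,\psi}(\rho)$ is continuous in $\psi\in H^1$. Removing $J$ by dominated convergence proves \eqref{claim}.

\textbf{The conclusion.} Let $\widetilde W=W_\vp-W_\vp(\infty)$. Integration by parts gives
\begin{align*}
\D_{\vp,\psi}(\rho)={}&-\int_U\vp(\rho)a\nabla\phi(\rho)\cdot\nabla\psi-\frac12\int_UY(\rho)L\psi-\frac12\int_U(\vp\sigma\sigma'+\widetilde W)(\rho)\,b\cdot\nabla\psi\\
&+\frac12\int_U\psi\big(c\,(\vp'\sigma^2)(\rho)-\widetilde W(\rho)\nabla\cdot b\big).
\end{align*}
By (b) and \eqref{Yb}, $|\vp\sigma\sigma'|+|\vp'|\sigma^2+|\widetilde W|\le C(1+Y)$. Take $\psi=z^2$ and use \eqref{sub}. For a constant $C_1$ independent of $\mu$ and $\beta$,
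\[
\D_{\vp,z^2}(\rho)\le C_\mu\Big(1+\int_U\vp(\rho)|\nabla\phi(\rho)|\Big)-\int_UY(\rho)\big(\mu z^2+A\nabla z\cdot\nabla z-C_1z|\nabla z|-C_1z^2\big).
\]
By ellipticity we can fix $\mu$ so that the last bracket is at least $z^2$. Then \eqref{claim}, \eqref{fluxY}, and the lower bound on $z$ give $\mathcal Y\le C(1+\mathcal Y)^{1/2}$. Since $Y$ is bounded for fixed $\beta$, this proves \eqref{neg}.

For the last statement, take $\tau=T\wedge\inf\{t:\int_U\vp_{4\kappa}(\rho_t)\le\kappa\}$ and let $\beta\to0$. On $\{\rho_0\ne0\}$, the open sets $\{t:\int_U\vp_{4\kappa}(\rho_t)>\kappa\}$ increase to $[0,T]$ as $\kappa\downarrow0$. Hence $\tau=T$ for small $\kappa$.
\end{proof}

\begin{cor}\label{cor_b}
Assume \textup{(b)}, and suppose that $|\{\rho_{1,t}\ge4\kappa\}|\ge\kappa$ for $t<\tau$. Then \eqref{goal} holds for $n\ge n_0(\delta,M,R,\kappa)$.
\end{cor}

\begin{proof}
Let $r_j=2^{-j}\beta_0$ for $1\le j\le N$, where $\beta_0\le\kappa/4$, and define $Y$ with $\beta=r_N$. By \eqref{Db}, (b), and $\ou\ge\rho_1$,
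\[
\sum_j|\D_{r_j}(\ou)|\le C_\kappa\sum_j|\{\rho_1<2r_j\}|\int_{2r_j}^{4r_j}\sigma'^2\le C_\kappa\int_UY(\rho_1).
\]
Average \eqref{master}, with $\vt=0$, over the levels $r_j$. By \eqref{neg}, the right side is at most $\cT_M+C\beta_0+C_\kappa/N$.
\end{proof}

\subsection{Existence and uniqueness of stochastic kinetic solutions}\label{s_ex}
For $n\ge2$, define coefficients on $\R$ by
\[
\phi_n'(\eta)=\phi'\big((\eta\vee\tfrac1n)\wedge2n\big),\qquad\sigma_n=(\vp_{1/(2n)}-\vp_n)\,\sigma,
\]
with $\phi_n(0)=0$ and $\sigma_n=0$ on $(-\infty,0]$. Then $\phi_n'=\phi'$ and $\sigma_n=\sigma$ on $I_n$. Let $F_n$ and $G_{n,k}$ be the corresponding fluxes, and put $\theta_n(\eta)=\int_1^{\eta\vee1}\sqrt{\phi_n'}$.

\begin{prop}\label{prop_app}
Let $\bar\rho_0$ be $\F_0$-measurable with $0\le\bar\rho_0\le R$. There is an adapted process $\rho^n$ with paths in $C([0,T];L^2(U))\cap L^2(0,T;H^1(U))$ that solves
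\[
\mathrm d\rho^n=\nabla\cdot F_n(\rho^n)\dd t-\sum_kG_{n,k}(\rho^n)\dd B^k\quad\text{in }H^1(U)^*,\qquad\rho^n_0=\bar\rho_0,
\]
where $\langle\nabla\cdot F,\psi\rangle=-\int_UF\cdot\nabla\psi$. It is a solution of \eqref{eq} on $I_n$, and
\begin{equation}\label{energy}
\sup_\tau\E\|\rho^n_\tau\|_2^2+\E\int_0^T\!\!\int_U\big((\rho^n)^2+\theta_n(\rho^n)^2\big)\le C.
\end{equation}
\end{prop}

\begin{proof}
For $u\in H^1(U)$, identity \eqref{strat} and tangency give
\begin{equation}\label{coer}
2\langle\nabla\cdot F_n(u),u\rangle+\sum_k\|G_{n,k}(u)\|_2^2=-2\int_U\phi_n'(u)|\nabla u|_a^2+\int_U\big(c-\tfrac12\nabla\cdot b\big)\sigma_n(u)^2.
\end{equation}

\textbf{Martingale solutions.} Fix $n$. We use the Galerkin and compactness method of \cite{FlG}, with the Neumann eigenfunctions of the Laplacian. The projected equations have continuous coefficients of linear growth, and so have weak solutions. By \eqref{coer}, these are bounded in $L^2(\Omega\times[0,T];H^1)$. By the equation, they are bounded in $L^2(\Omega;W^{s,2}(0,T;(H^1)^*))$ for $s<\frac12$. Their laws are therefore tight in $L^2(U\times[0,T])$.

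If $u_j\to u$ strongly in $L^2(U\times[0,T])$ and weakly in $L^2(0,T;H^1)$, then $F_n(u_j)\rightharpoonup F_n(u)$. Also, the noise coefficients $\int_U\sigma_n(u_j)g_k\cdot\nabla\psi$ converge strongly in $L^2(0,T;\ell^2)$ for each $\psi\in H^1$. Any limit in law is thus a martingale solution. By tangency its noise coefficients lie in $L^2(U)$, so it is continuous in $L^2(U)$ and It\^o's formula applies; see \cite{Kr13}.

\textbf{The kinetic form.} Let $P_\ve$ be the Neumann heat semigroup, and let $S\in C^2(\R)$ have bounded second derivative. Apply It\^o's formula to $\int_US(P_\ve\rho^n)\psi$ and let $\ve\to0$. This gives \eqref{kin} for the coefficients $(\phi_n,\sigma_n)$, with $\vp=S'$ and $q=q^0$. Choosing $S$ convex, zero on $[0,\infty)$, and positive elsewhere shows that $\rho^n\ge0$. Testing with $1$ gives conservation of mass. So $\rho^n$ is a stochastic kinetic solution for $(\phi_n,\sigma_n)$, and hence a solution of \eqref{eq} on $I_n$.

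For the coefficients $(\phi_n,\sigma_n)$, the terms $\D_\beta$ and $\D_M$ vanish when $\beta$ is small and $M$ is large. Corollary~\ref{cor_master} with $\vt=0$ therefore gives pathwise uniqueness. Weak existence and pathwise uniqueness imply existence on the given stochastic basis, by the Yamada--Watanabe theorem \cite{Ku}.

\textbf{The uniform estimate.} By Assumption~\ref{as_d}, $\sigma_n^2(\eta)\le C(1+\eta^2+\theta_n(\eta)^2)$ uniformly in $n$. The function $v=(\theta_n(\rho^n)-\theta_n(K))_+$ vanishes outside a set of measure at most $R|U|/K$. The H\"older and Sobolev inequalities give $\|v\|_2^2\le CK^{-s}\|v\|_{H^1}^2$ for some $s>0$. Taking $K$ large, we obtain for every $\ve>0$
\[
\int_U\theta_n(\rho^n)^2\le\ve\int_U\phi_n'(\rho^n)|\nabla\rho^n|^2+C_\ve.
\]
Now \eqref{energy} follows from It\^o's formula, \eqref{coer}, and Gr\"onwall's lemma.
\end{proof}

\begin{prop}\label{prop_stab}
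Assume \textup{(a)} or \textup{(b)}, and let $R\ge1$. There are numbers $\delta_n(R)\to0$ with the following property. If $R^{-1}\le\bar\rho_0\le R$, and $\rho$ is any solution on $I_n$ of mean at most $R$, then for every $\tau$,
\[
\E\|\rho^n_\tau-\rho_\tau\|_1\le\E\|\bar\rho_0-\rho_0\|_1+\delta_n(R).
\]
\end{prop}

\begin{proof}
Take $\rho_1=\rho^n$ and $\rho_2=\rho$. Since $\uu\le\rho^n$, Assumption~\ref{as_d} and \eqref{Wb} give, for $n>2M$,
\[
|\D_M(\uu)|\le\frac CM\int_U\big((\rho^n)^2+\theta_n(\rho^n)^2\big).
\]
Hence $\cT_M\le C/M$ by \eqref{energy}. In case (a), Proposition~\ref{prop_a} now shows that
\begin{equation}\label{oneside}
\E\int_U(\rho^n-\rho)_+\Big|_0^\tau\le o(1)\quad\text{as }n\to\infty,
\end{equation}
uniformly in $\bar\rho_0$, $\rho$, and $\tau$.

In case (b), let $\tau'=\tau\wedge\inf\{t:\|\rho^n_t\|_2\ge K\}$. For $t<\tau'$,
\[
R^{-1}|U|\le\|\rho^n_t\|_1\le4\kappa|U|+K|\{\rho^n_t\ge4\kappa\}|^{1/2}.
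\]
So Corollary~\ref{cor_b} applies to $\tau'$, with $\kappa$ depending only on $K$ and $R$. By \eqref{energy}, $\P(\tau'<\tau)\le C/K^2$, and replacing $\tau'$ by $\tau$ costs at most $C/K^2$. This proves \eqref{oneside} in case (b).

The proposition follows from $\|v\|_1=2\int_Uv_+-\int_Uv$ and conservation of mass.
\end{proof}

\begin{thm}\label{thm_wp}
Let the noise be tangential, and assume \textup{(a)} or \textup{(b)}. For every nonnegative, $\F_0$-measurable $\rho_0\colon\Omega\to L^1(U)$ there is a unique stochastic kinetic solution of \eqref{eq}. Any two solutions $\rho,\tilde\rho$ satisfy $\|(\rho_t-\tilde\rho_t)_+\|_1\le\|(\rho_0-\tilde\rho_0)_+\|_1$ for all $t\in[0,T]$, almost surely.
\end{thm}

\begin{proof}
After partitioning $\Omega$ into countably many $\F_0$-events, we may assume that all data have mean at most $R$. For $j\ge R+1$, let $\rho_0^j=(\rho_0\vee j^{-1})\wedge j$. Choose $n_j\uparrow\infty$ with $\delta_{n_j}(j)\le1/j$, and let $u^j$ be the process of Proposition~\ref{prop_app} with index $n_j$ and datum $\rho_0^j$. For every solution $v$ on $I_{n_j}$ of mean at most $R+1$,
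\begin{equation}\label{cauchy}
\E\|u^j_\tau-v_\tau\|_1\le\E\|\rho_0^j-v_0\|_1+1/j.
\end{equation}

\textbf{Convergence.} For $i\ge j$ we may take $v=u^i$. Let $\tau$ be the first time that $\|u^j_t-u^i_t\|_1\ge\ve$, or $T$ if there is none. Then
\[
\ve\,\P\Big(\max_t\|u^j_t-u^i_t\|_1\ge\ve\Big)\le\E\|\rho_0^j-\rho_0^i\|_1+1/j.
\]
Along a subsequence, $u^j$ therefore converges almost surely in $C([0,T];L^1(U))$. The limit $\rho$ is nonnegative and adapted, starts from $\rho_0$, and conserves mass.

\textbf{The equation.} By Lemma~\ref{lem_basic}(i), each truncation $(u^j\wedge K)\vee K^{-1}$ is bounded in $L^2(\Omega\times[0,T];H^1)$. It converges weakly to the truncation of $\rho$, which proves Definition~\ref{def}(ii). By the same lemma, the masses of the kinetic measures $q^j$ on compact sets are bounded in $L^2(\Omega)$. As in \cite[Section~4]{DV}, there are a subsequence and a random nonnegative Radon measure $q$ such that $\int f\dd q^j\rightharpoonup\int f\dd q$ weakly in $L^2(\Omega)$ for every $f\in C_c(\Ub\times(0,\infty)\times[0,T])$. For $f\ge0$ and bounded random variables $X\ge0$, weak lower semicontinuity gives $\E[X\int f\dd q]\ge\E[X\int f\dd q^0]$. This proves (iii).

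Fix $(\vp,\psi)$ as in (iv) or (v). The functional $\D_{\vp,\psi}(u)$ is linear in the gradient of a truncation of $u$, with bounded coefficients that depend continuously on $u$. Hence $\D_{\vp,\psi}(u^j)\rightharpoonup\D_{\vp,\psi}(\rho)$ in $L^2(\Omega\times[0,T])$. By \eqref{N1}, the stochastic integrands converge strongly. We can thus pass to the limit in \eqref{kin} at $t=T$, and also after integrating against a continuous function of $t$. By right-continuity, \eqref{kin} holds for all $t$. In particular, $q$ has no atoms in time. Weak limits of $\F_t$-measurable variables are $\F_t$-measurable, so $q$ is a kinetic measure and $\rho$ is a solution.

\textbf{Uniqueness and contraction.} Let $\tilde\rho$ be any solution of mean at most $R$. Taking $v=\tilde\rho$ in \eqref{cauchy} gives
\[
\E\|\rho_t-\tilde\rho_t\|_1\le\E\|\rho_0-\tilde\rho_0\|_1,
\]
which proves uniqueness. If the data are ordered, this inequality and conservation of mass show that the solutions are ordered. In general, let $\hat\rho$ be the solution with datum $\rho_0\vee\tilde\rho_0$. Then $\hat\rho\ge\rho\vee\tilde\rho$, and almost surely for every $t$,
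\[
\|(\rho_t-\tilde\rho_t)_+\|_1\le\int_U(\hat\rho_t-\tilde\rho_t)=\int_U(\hat\rho_0-\tilde\rho_0)=\|(\rho_0-\tilde\rho_0)_+\|_1.\qedhere
\]
\end{proof}

\subsection{The vacuum set and transversal noise}\label{s_no}
We no longer assume that the noise is tangential. The next result replaces the non-vanishing property of \cite{F25}: the vacuum may be nontrivial, but it is invariant under the vector fields of the noise.

\begin{prop}\label{prop_vac}
Assume \textup{(a)} and $\int_0^1\sigma'^2=\infty$. If a stochastic kinetic solution satisfies \eqref{B}, then almost surely
\begin{equation}\label{vac}
\int_0^t\!\!\int_U\one_{\{\rho>0\}}Lh=0\qquad\text{for all }t\in[0,T]\text{ and }h\in C^2(\Ub).
\end{equation}
Consequently, $g_k\cdot\nabla\one_{\{\rho_t>0\}}=0$ in the sense of distributions, for every $k$ and almost every $(\omega,t)$.
\end{prop}

\begin{proof}
We may assume that the mean is bounded and $h$ is smooth. Use \eqref{kin} with $\vp=\vp_\beta-\vp_1$ and $\psi=h$. By Lemma~\ref{lem_basic}(iii) and \eqref{N1},
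\[
\E\Big|\int_0^t\!\!\int_UZ(\rho)Lh\Big|\le C_h
\]
uniformly in $\beta$. As $\beta\to0$, we have $Z(\infty)\to\infty$ and $Z(\rho)/Z(\infty)\to\one_{\{\rho>0\}}$ boundedly. This gives \eqref{vac} for fixed $t$ and $h$, and then for all $t$ and $h$ by density. The last statement follows from Lemma~\ref{lem_corr}.
\end{proof}

\begin{thm}\label{thm_no}
Let $U$ be a bounded domain, $\sigma(\eta)=\sqrt\eta$, and $\inf_{[1,\infty)}\phi'>0$. Suppose that $\rho$ satisfies Definition~\ref{def}\textup{(i)--(iv)} and either \textup{(v)} or \eqref{inf}. Then \eqref{B} holds. Moreover, almost surely, $\rho_0$ vanishes near each $x_0\in\partial U$ at which $g_k\cdot\nu\ne0$ for some $k$. If $A$ is uniformly elliptic on $\Ub$, then $\rho=0$.
\end{thm}

The proof uses the coefficients only on $\Ub$. It therefore applies in the setting of \cite{F25}, where $A=(\sum f_k^2)\,a$ and $b=(\sum f_k^2)\,s(\nabla\cdot s^t)$.

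\begin{proof}
We may assume bounded mean.

\textbf{The boundary martingale vanishes.} Fix $\vp\in C_c^\infty((0,\infty))$ and $\theta\in C^\infty(\Ub)$. Let $\psi_\ve=\theta\,\zeta(\operatorname{dist}(\cdot,\partial U)/\ve)$, where $\zeta$ is smooth, equal to $1$ near $0$, and equal to $0$ on $[1,\infty)$. Then $X^\ve=\int_US_\vp(\rho)\psi_\ve$ satisfies $|X^\ve|\le C\ve$. By \eqref{kin}, $X^\ve=X_0^\ve+V^\ve+N^\ve$, where $N^\ve$ is the stochastic integral and $V^\ve$ is continuous and of finite variation.

Almost surely, $\vp(\rho)F(\rho)$ and $\vp'(\rho)\Gamma(\rho)$ belong to $L^2(U\times[0,T])$, and $q$ is finite on $\Ub\times\operatorname{supp}\vp\times[0,T]$. Since $\|\nabla\psi_\ve\|_2\le C\ve^{-1/2}$, the total variation of $V^\ve$ is almost surely $O(\ve^{-1/2})$. On the other hand,
\[
\cN^k_{\vp,\psi_\ve}(\rho)=\int_{\partial U}\theta\,(\vp\sigma)(\rho^\partial)\,g_k\cdot\nu-\int_U\psi_\ve\vp(\rho)G_k(\rho),
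\]
and the last term tends to zero in $L^2(0,T;\ell^2)$ almost surely. Thus the quadratic variation satisfies
\begin{equation}\label{qv}
\langle N^\ve\rangle_T\to\int_0^T\sum_k\Big(\int_{\partial U}\theta\,(\vp\sigma)(\rho^\partial)\,g_k\cdot\nu\Big)^2\dd t<\infty.
\end{equation}
It\^o's formula gives
\[
\langle N^\ve\rangle_T=(X_T^\ve)^2-(X_0^\ve)^2-2\int_0^TX^\ve\dd V^\ve-2\int_0^TX^\ve\dd N^\ve.
\]
The first three terms on the right are $O(\ve^{1/2})$. The last has quadratic variation at most $C\ve^2\langle N^\ve\rangle_T$, and so tends to zero in probability. The limit in \eqref{qv} is therefore zero. Letting $\theta$ and $\vp$ run through countable dense families, we find that $\rho^\partial\in\{0,\infty\}$ almost everywhere on the set where some $g_k\cdot\nu\ne0$.

\textbf{The trace is finite.} Suppose that \eqref{inf} holds. Then $(\rho-M)_+\wedge1\to0$ in $L^2(0,T;H^1)$ along a random sequence $M\to\infty$, by (i), (iii), and the lower bound on $\phi'$. By the trace theorem, $\rho^\partial<\infty$ almost everywhere.

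Suppose instead that (v) holds. The formulas \eqref{D1} and \eqref{N1} for $(\vp_M,1)$ now have boundary terms. These are bounded, and the one in \eqref{D1} is bounded uniformly in $M$ because $0\le W_M\le\frac12$. Hence $\E\int\vp_M'\dd q\le C$, and so $\E\int_0^T\|\vp_M(\rho)\|_{H^1}^2\le C/M$. Again $\rho^\partial<\infty$. This proves \eqref{B}.

\textbf{The conclusion.} By Lemma~\ref{lem_inf}, $\rho$ is a stochastic kinetic solution, so \eqref{vac} holds. If $A$ is uniformly elliptic, then $h=e^{\mu x_1}$ satisfies $Lh>0$ on $\Ub$ for large $\mu$. Hence $\rho=0$.

In general, suppose that $A\nu\cdot\nu>0$ at $x_0$. Let $\ell(x)=r-\operatorname{dist}(x,\partial U)-|x-x_0|^2$ and $h=\ell_+^3$. For small $r$,
\[
Lh=3\ell_+\big(2A\nabla\ell\cdot\nabla\ell+\ell_+L\ell\big)
\]
is positive on $\{\ell>0\}$ and zero elsewhere. By \eqref{vac}, $\rho$ vanishes almost everywhere on $\{\ell>0\}\times[0,T]$. By continuity in time, $\rho_0$ vanishes on $\{\ell>0\}$.
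\end{proof}

Theorem~\ref{main2} follows from Theorems~\ref{thm_wp} and \ref{thm_no}.

\appendix

\section{The chain rule \eqref{chain}}\label{app_ito}

Let $P_\ve$ be the Neumann heat semigroup on $U$. It is symmetric, preserves positivity and constants, has a kernel that is smooth on $\Ub\times\Ub$, and is strongly continuous on $L^2(U)$, $H^1(U)$, and $C(\Ub)$. For $\eta\in\operatorname{supp}\vp$, put
\begin{gather*}
v_1=\chi_\delta(\rho_1-\eta),\qquad v_2=1-\chi_\delta(\rho_2-\eta),\qquad\ell_1=j_\delta(\cdot-\eta),\qquad\ell_2=-\ell_1,\\
w_1=P_\ve(\psi P_\ve v_2),\qquad w_2=P_\ve(\psi P_\ve v_1).
\end{gather*}
For small $\delta$, we have $\ell_i\in C_c^\infty(I_n)$. Test \eqref{kin} with $\ell_i$ and the heat kernel. This shows that $P_\ve v_i(x)$ is a real continuous semimartingale for each $x$. By tangency, its noise coefficients are $-P_\ve(\ell_i(\rho_i)G_k^i)(x)$. The product rule, \eqref{strat}, and Lemma~\ref{lem_basic}(i) give
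\begin{align*}
\E\int_U\psi\,P_\ve v_1P_\ve v_2\Big|_0^\tau={}&\sum_i\E\int_0^\tau\!\!\int_U\Big(-F^i\cdot\nabla\big(w_i\ell_i(\rho_i)\big)+\tfrac12w_i\ell_i'(\rho_i)|G^i|^2\Big)\\
&+\E\int_0^\tau\!\!\int_U\psi\,P_\ve(\ell_1(\rho_1)G^1)\cdot P_\ve(\ell_2(\rho_2)G^2)-\sum_i\E\int_{[0,\tau]}w_i\ell_i'\dd\pi_i.
\end{align*}
Integrate this identity against $\vp(\eta)\dd\eta$. We have $0\le w_i\le P_\ve\psi$, $\partial_\eta w_1\ge0$, and $\partial_\eta w_2\le0$. Denote by $\xi$ the velocity variable of $\pi_i$. Integration by parts in $\eta$ gives
\begin{align*}
-\int\vp\,w_1\ell_1'(\xi)\dd\eta&=-\int j_\delta(\xi-\eta)\partial_\eta(\vp w_1)\dd\eta\le P_\ve\psi\,\big(j_\delta*(\vp')_-\big)(\xi),\\
-\int\vp\,w_2\ell_2'(\xi)\dd\eta&=\int j_\delta(\xi-\eta)\partial_\eta(\vp w_2)\dd\eta\le P_\ve\psi\,\big(j_\delta*(\vp')_+\big)(\xi).
\end{align*}
Now let $\ve\to0$. Then $P_\ve\psi\to\psi$ uniformly. The $w_i$ stay bounded and converge to $\psi v_2$ and $\psi v_1$ in $L^2(\Omega\times[0,T];H^1)$. Finally, $P_\ve(\ell_i(\rho_i)G^i)\to\ell_i(\rho_i)G^i$ in $L^2$. The corresponding norms are bounded uniformly in $\eta$, and dominated convergence yields \eqref{chain}.

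\section{Proof of Lemma~\ref{lem_corr}}\label{app_comm}

If $U$ is a bounded domain, multiply $A$ by a cutoff equal to $1$ near $\Ub$, so that $A\in C^2_c(\R^d)$. Let $J$ be convolution with an even mollifier $j_\ve$, and set
\[
T_\ve=J^2L-2JLJ+LJ^2.
\]
Taking $h=J^2v$ gives $\langle v,LJ^2v\rangle=0$. By symmetry of $J$ and $L$,
\begin{equation}\label{dir}
\int A\nabla Jv\cdot\nabla Jv=\tfrac12\langle v,T_\ve v\rangle.
\end{equation}
The kernel of $T_\ve$ is $-\sum_{i,l}\partial_{x_i}\partial_{y_l}k_{il}(x,y)$, where
\[
k(x,y)=\int j_\ve(x-z)j_\ve(z-y)\big(A(x)-2A(z)+A(y)\big)\dd z.
\]
The substitution $z\mapsto x+y-z$ shows that $k$ vanishes when $A$ is affine. To estimate the derivatives of $k$ at a point $(x_0,y_0)$, we may therefore subtract from $A$ its first-order Taylor polynomial at $x_0$. The remainder is $O(\ve^2)$ and its gradient is $O(\ve)$ on the relevant ball. Hence the kernel of $T_\ve$ is bounded by $C\ve^{-d}\one_{\{|x-y|\le2\ve\}}$, and $T_\ve$ is bounded on $L^2$ uniformly in $\ve$.

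For smooth, compactly supported $f$ we have $T_\ve f\to0$ in $L^2$. Thus $T_\ve v\to0$. By \eqref{dir}, $\sum_k\|g_k\cdot\nabla Jv\|_{L^2(V)}^2\to0$, so $g_k\cdot\nabla v=0$. Since $|b\cdot p|^2\le c\,Ap\cdot p$, also
\[
\int_Uv\,\nabla\cdot b=-\lim_{\ve\to0}\int_Vb\cdot\nabla Jv=0.
\]
The last assertion of the lemma follows from the Hahn--Banach theorem. \qed

\end{document}
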